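\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Sharp asymptotics for increasing paths in regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give independent labels, with a common continuous law, to the non-root vertices of an $n$-ary tree of height $h$. We study the probability that the labels increase along some path from the root to a leaf. For an arbitrary sequence $n=n(h)$ we find an asymptotic equivalent, as $h\to\infty$, of both this probability and its complement. The phase transition takes place in the window $en=h+\frac32\log h+O(1)$, and we identify the limiting probability there. We also find the limit law of the number of increasing paths inside the window and, conditionally on there being one, below it.
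\end{abstract}

\section{Introduction}
Take a rooted tree of height $h$ in which every internal vertex has $n$ children, and label the non-root vertices with i.i.d.\ continuous random variables. Let $N$ count the paths from the root to a leaf along which the labels increase, so that $\E[N]=n^h/h!$. This is the \emph{accessibility percolation} model of Nowak and Krug \cite{NK}. Roberts and Zhao \cite{RZ} proved that when $n=\lfloor\alpha h\rfloor$, the probability $\P(N\geq1)$ tends to $0$ for $\alpha\leq1/e$ and to $1$ for $\alpha>1/e$. Chen \cite{C} located the transition to within $o(\log n)$: if $h=en-\beta\log n$, the limit is $0$ for $\beta<3/2$ and $1$ for $\beta>3/2$. She also showed that the probability is $n^{-3/2+o(1)}$ at $h=en$, and found its exponential decay rate for larger $h/n$. She left open both the behaviour at $\beta=3/2$ and the exact order at $h=en$.

We determine the asymptotics for all $n$. The relevant parameter is
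\[
 x=h+\tfrac32\log h-en .
\]
The answer is expressed through the \emph{Poisson branching random walk}. This starts with one particle at $0$, and the displacements of the children of each particle form an independent Poisson process of rate $1$ on $(0,\infty)$. Write $S(v)$ for the position of the particle $v$, $|v|$ for its generation, and
\[
 M_k=\min_{|v|=k}S(v),\qquad V(v)=eS(v)-|v|,\qquad D=\lim_{k\to\infty}\sum_{|v|=k}V(v)e^{-V(v)} .
\]
The limit $D$ exists and lies in $(0,\infty)$ almost surely; see Section \ref{S:notation}.

\begin{thm}\label{T:main}
There is a continuous function $\kappa:[0,1/e]\to(0,\infty)$, with $\kappa(0)=1$, such that the following holds with $\omega=\kappa(1/e)/\sqrt{2\pi}$. Let $n=n(h)$ be any positive integers, and let $h\to\infty$.
\begin{enumerate}[(i)]
\item If $x\to+\infty$, then
\[
 \P(N\geq1)\sim\kappa\Big(\min\Big\{\frac nh,\frac1e\Big\}\Big)\,\frac xh\,\frac{n^h}{h!}.
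\]
\item If $x\to y\in\R$, then
\[
 \P(N\geq1)\to\Phi(y):=1-\E\big[\exp(-\omega De^{-y})\big]\in(0,1).
\]
\item If $x\to-\infty$, then
\[
 \P(N=0)\sim\Big(\frac{\E[M_{h-1}]}{n}\Big)^{n}.
\]
Here $e\,\E[M_{h-1}]=h+\frac32\log h+c_0+o(1)$, where $c_0=-1-\gamma-\E[\log(\omega D)]$ and $\gamma$ is Euler's constant.
\end{enumerate}
\end{thm}

Every sequence has a subsequence of one of these three types, so no case is left out. In particular, if $n=(1+\beta_h)h/e$, then $\P(N\geq1)\to1$ \emph{if and only if} $h\beta_h-\frac32\log h\to+\infty$, and $\P(N\geq 1)\to0$ if and only if $h\beta_h-\frac32\log h\to-\infty$. Both of Chen's questions are answered. At $\beta=3/2$ the probability stays bounded away from $0$ and $1$, while
\[
 \P(N\geq1)\sim\tfrac32\,\omega\,e^{en-h}\,h^{-3/2}\log h\qquad\text{if } en-h=O(1).
\]
For fixed $\alpha>1/e$, it was shown in \cite{RZ} that $\P(N=0)\leq e^{-\eta h}$ for some $\eta>0$ and all large $h$. Part (iii) gives the exact order: if $n/h\to\alpha\in(1/e,\infty)$, then
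\[
 \P(N=0)\sim e^{c_0\alpha}\,h^{3n/(2h)}\Big(\frac{h}{en}\Big)^{n}.
\]

The function $\kappa$ is given by (\ref{E:kappa}) below with $z=1$; we do not have a closed form for it. Our argument applies to the whole generating function of $N$, and so also yields the following.

\begin{thm}\label{T:count}
There are probability laws $\pi_\alpha$ on $\{1,2,\ldots\}$, for $\alpha\in[0,1/e]$, such that the following holds as $h\to\infty$.
\begin{enumerate}[(i)]
\item If $x\to+\infty$ and $n/h\to\alpha$, then the law of $N$ given $N\geq1$ converges to $\pi_\alpha$.
\item If $x\to y\in\R$, then $N$ converges in law to a sum of $J$ independent variables of law $\pi_{1/e}$. Here $J$ is independent of the summands and, given $D$, is Poisson with mean $\omega De^{-y}$.
\end{enumerate}
\end{thm}

We do not study the limit law of $N$ when $x\to-\infty$.

\subsection{Biological motivation}
Vertices stand for genotypes, edges for mutations and labels for fitnesses. When selection is strong and mutations are rare, a population can only move to a fitter neighbour, so its possible histories are the increasing paths; see the survey \cite{K}. Theorem \ref{T:main} shows that, with $n$ mutations available at each step, the longest possible history has $en-\frac32\log n+O(1)$ steps, the error term being tight.

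\subsection{Other models}
Increasing paths in the hypercube are studied in \cite{BBS,HM}. The increasing paths of an infinite $n$-ary tree form the uniform temporal tree of Atamanchuk, Devroye and Lugosi \cite{ADL}, who use a coupling with a branching random walk to find the limit law of its size and the first order of its height.

Much is known about $M_k$. Addario-Berry and Ford \cite{AF} proved tightness and exponential tail bounds. A\"id\'ekon \cite{A} proved convergence in law for general branching random walks, and Madaule \cite{M} proved convergence of the extremal process. The Poisson walk is also the continuum cascade model of Itoh and Krapivsky \cite{IK}, to which Itoh \cite{I} applied A\"id\'ekon's theorem. Once Proposition \ref{P:compare} below is available, the form of the limits in Theorems \ref{T:main}(ii) and \ref{T:count}(ii) can be read off from these works.

The branching random walk analogue of Theorem \ref{T:main}(i) was obtained by Luo \cite{L} for $x$ proportional to $h$, and by Chataignier and Luo \cite{CL} for $x=O(\sqrt h)$. These results leave out the range $\sqrt h\ll x\ll h$. We give a direct proof for the Poisson walk that covers every $x\to\infty$.

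\subsection{Notation}\label{S:notation}
We may take the labels to be $U[0,1]$. Limits are taken along arbitrary sequences of parameters with $h\to\infty$. Put
\[
 m_k=\frac1e\Big(k+\frac32\log k\Big),
\]
so that $x=e(m_h-n)$.

The values of $V$ in the first generation form a Poisson process of rate $1/e$ on $(-1,\infty)$. Hence $\E\sum_{|v|=1}e^{-V(v)}=1$, $\E\sum_{|v|=1}V(v)e^{-V(v)}=0$, and $\sum_{|v|=1}(1+V(v)^2)e^{-V(v)}$ has finite variance. The walk $V$ is non-lattice and never dies out, so it satisfies the hypotheses of \cite{A}. We use two known facts about it.
\begin{enumerate}[(F1)]
\item The sequence $(M_k-m_k)_{k\geq1}$ is tight (\cite{AF}, or \cite[Theorem 1.1]{A}).
\item Almost surely, $\sum_{|v|=k}e^{-V(v)}\to0$ \cite{Ly} and $\sum_{|v|=k}V(v)e^{-V(v)}\to D\in(0,\infty)$ \cite{BK,A}. In particular $\min_{|v|=k}V(v)\to\infty$.
\end{enumerate}

For $t\geq0$, let $Z_k(t)$ be the number of particles of generation $k$ in $[0,t]$. For $0\leq t\leq n$, let $N_k(t)$ be the number of increasing paths from the root to level $k$ of the infinite $n$-ary tree whose labels all lie in $[1-t/n,1]$. Thus $N_0(t)=1$ and $N=N_h(n)$. Fix $z\in(0,1]$ and define, with $0^0=1$,
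\[
 u_k(t)=1-\E\big[(1-z)^{Z_k(t)}\big],\qquad u^{(n)}_k(t)=1-\E\big[(1-z)^{N_k(t)}\big].
\]
Set $u_k(t)=0$ for $t<0$. When $z=1$ we write $q_k$ and $q_k^{(n)}$ for these functions, so that
\[
 q_k(t)=\P(M_k\leq t),\qquad q_h^{(n)}(n)=\P(N\geq1),\qquad zq_k\leq u_k\leq q_k .
\]
Only the case $z=1$ is needed for Theorem \ref{T:main}. The positive constants $c$ and $C$ may change from line to line, and depend only on $z$.

\subsection{Outline of proof}
In Section \ref{S:compare} we show that $u_k^{(n)}$ and $u_k$ agree up to a factor $n/(n-1)$, uniformly in $k$ and $t$. This transfers even very small probabilities from the Poisson walk to the tree.

In Section \ref{S:rep} we write $u_h(t)$ exactly as $zt^h/h!$ times the probability $R_h(t)$ that $h$ uniform order statistics stay below an independent random barrier. This is a discrete counterpart of Bramson's Feynman--Kac approach \cite{B}.

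The main work is in Section \ref{S:barrier}, where we show that $R_h(t)$ is asymptotic to a constant times $(m_h-t)/h$ whenever $1\ll m_h-t\ll h$. Read from the largest to the smallest, the logarithms of the order statistics have independent increments. Two martingales for this process then give an estimate which is uniform over the whole range.

We prove Theorem \ref{T:main} in Section \ref{S:main} and Theorem \ref{T:count} in Section \ref{S:count}.

\section{Poisson comparison}\label{S:compare}
Our first goal is to remove the dependence on $n$.

\begin{prop}\label{P:compare}
For all $k\geq0$, $n\geq2$ and $0\leq t\leq n$,
\[
 u_k(t)\leq u_k^{(n)}(t)\leq\frac{n}{n-1}\,u_k(t).
\]
The first inequality also holds for $n=1$.
\end{prop}

\begin{proof}
A child of the root with label $1-s/n$, where $s\leq t$, contributes a copy of $N_k(s)$ to $N_{k+1}(t)$. Likewise, a first-generation particle at $t-s$ contributes a copy of $Z_k(s)$ to $Z_{k+1}(t)$. This gives the recursions (compare \cite{NK,C,IK})
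\begin{equation}\label{E:rec}
 u_{k+1}^{(n)}(t)=f_n\Big(\int_0^tu_k^{(n)}(s)\,ds\Big),\qquad
 u_{k+1}(t)=f\Big(\int_0^tu_k(s)\,ds\Big),
\end{equation}
where $f_n(y)=1-(1-y/n)_+^n$, $f(y)=1-e^{-y}$ and $u_0^{(n)}=u_0=z$. Both $f$ and $f_n$ are nondecreasing and $f\leq f_n$, so the first inequality follows by induction.

For the second, let $b=n/(n-1)$. For $y\geq0$,
\[
 \frac{d}{dy}f_n(by)=b\Big(1-\frac{y}{n-1}\Big)_+^{n-1}\leq be^{-y},
\]
so $f_n(by)\leq bf(y)$. If $u_k^{(n)}\leq bu_k$ on $[0,n]$, it follows that
\[
 u_{k+1}^{(n)}(t)\leq f_n\Big(b\int_0^tu_k(s)\,ds\Big)\leq bu_{k+1}(t).\qedhere
\]
\end{proof}

\section{Barrier representation}\label{S:rep}
By (\ref{E:rec}), for $k\geq1$ the function $u_k$ is the distribution function of a positive random variable, with density
\begin{equation}\label{E:ode}
 u_k'=(1-u_k)\,u_{k-1}\leq1 .
\end{equation}
Let $Y_1,Y_2,\ldots$ be independent, with $Y_k$ having distribution function $u_k$. Let $T_1<\cdots<T_h$ be the order statistics of $h$ independent $U[0,t]$ variables, independent of the $Y_k$. Define
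\[
 R_h(t)=\P(T_k<Y_k\text{ for all }k\leq h)=\E\Big[\prod_{k=1}^h(1-u_k(T_k))\Big].
\]
Note that $R_h$ is positive and nonincreasing in $t$.

\begin{prop}\label{P:rep}
For all $h\geq1$ and $t>0$, we have $u_h(t)=z\,\dfrac{t^h}{h!}\,R_h(t)$.
\end{prop}

\begin{proof}
Integrating (\ref{E:ode}) $h$ times gives
\[
 u_h(t)=z\int_{0<t_1<\cdots<t_h<t}\ \prod_{k=1}^h(1-u_k(t_k))\,dt_1\cdots dt_h,
\]
and $(T_1,\ldots,T_h)$ has density $h!/t^h$ on this simplex.
\end{proof}

To use this we need to know that the barrier $Y_k$ stays close to $m_k$. For $z=1$, bounds of this kind appear in \cite{AF}.

\begin{lem}\label{L:tails}
For all $k\geq1$ and $y\geq0$,
\[
 \P(|Y_k-m_k|>y)\leq Ce^{-cy}\qquad\text{and}\qquad\P\big(k|\log(Y_k/m_k)|>y\big)\leq Ce^{-cy}.
\]
\end{lem}

\begin{proof}
By (F1) there is $a>0$ such that $q_k(m_k-a)\leq1/4$ and $q_k(m_k+a)\geq1/2$ for all $k\geq1$.

Each $q_k$ is log-concave. Indeed $q_0=\1_{[0,\infty)}$ is. If $q_{k-1}$ is, then so is $q_k'(t)=q_{k-1}(t)\exp(-\int_0^tq_{k-1})$, and a log-concave density has a log-concave distribution function. Therefore
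\[
 u_k(m_k-a-y)\leq q_k(m_k-a-y)\leq2^{-y/(2a)} .
\]
In the other direction, (\ref{E:rec}) and $u_{k-1}\geq zq_{k-1}$ give $1-u_k(m_{k-1}+a+y)\leq e^{-zy/2}$ for $k\geq2$, while $1-u_1(y)=e^{-zy}$. This proves the first bound.

Since $m_k\geq k/e$, we have $m_k(e^{y/k}-1)\geq y/e$, and $m_k(1-e^{-y/k})\geq y/(2e)$ when $y\leq k$. So the second bound follows from the first, except for the lower tail when $y>k$. In that case Proposition \ref{P:rep} gives
\[
 u_k(m_ke^{-y/k})\leq e^{-y}\frac{m_k^k}{k!}\leq e^{-y}\Big(\frac{em_k}{k}\Big)^k\leq k^{3/2}e^{-y}\leq y^{3/2}e^{-y}.\qedhere
\]
\end{proof}

\section{Barrier estimate}\label{S:barrier}
Throughout this section $0<t\leq m_h$ and $w=\log(m_h/t)$. We prove the following.

\begin{prop}\label{P:barrier}
There is a constant $\ell_z\in(0,\infty)$ such that $R_h(t)\sim\ell_z\,w$ whenever $w\to0$ and $hw\to\infty$.
\end{prop}

Put $T_{h+1}=t$. The ratios $T_k/T_{k+1}$ are independent, and $T_k/T_{k+1}$ is distributed as the maximum of $k$ independent $U[0,1]$ variables. So $T_k=T_{k+1}e^{-\xi_k/k}$, where the $\xi_k$ are independent exponential variables of mean $1$. Define
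\[
 W_k=w+\sum_{j=k}^h\frac{\xi_j-1}{j},\qquad s_k=m_h\exp\Big(-\sum_{j=k}^h\frac1j\Big),\qquad B_k=\log\frac{s_k}{Y_k},
\]
with $W_{h+1}=w$ and $B_{h+1}=0$. Then $T_k=s_ke^{-W_k}$, and $T_k<Y_k$ if and only if $W_k>B_k$. We let time run downwards from $h+1$, using the $\sigma$-fields $\sigma(\xi_j,Y_j:k\leq j\leq h)$. In this direction $W$ is a martingale. Let
\[
 A_k=\{W_j>B_j\text{ for all }k\leq j\leq h\},\qquad p_k=\P(A_k),
\]
so that $p_{h+1}=1$ and $p_1=R_h(t)$.

Given $1\leq K\leq h$, let $\tau$ be the largest $k\in[K,h]$ with $W_k\leq B_k$, or $\tau=K$ if there is none. This is a stopping time, and $\{\tau\leq k\}=A_{k+1}$ for $K\leq k\leq h$. Finally, set
\[
 X_K=(W_K)_+\1_{A_K},\qquad\Delta_K=\E\Big[|W_\tau-X_K|+\frac1\tau\Big],\qquad d_k=\min\{k,h+1-k\}^{1/4}.
\]

We need two lemmas. The first shows that $\Delta_K$ is negligible compared with $w$. Its proof combines optional stopping with a correlation inequality, an idea we take from Denisov, Sakhanenko and Wachtel \cite{DSW}.

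\begin{lem}\label{L:apriori}
For $1\leq K\leq h$,
\begin{equation}\label{E:pK}
 p_K\leq C\Big(w+\frac1h\Big)\frac{K}{d_K^2}.
\end{equation}
If $hw\geq1$, then also
\begin{equation}\label{E:Delta}
 \Delta_K\leq Cw\big(K^{-1/4}+(hw)^{-1/2}\big).
\end{equation}
\end{lem}

\begin{proof}
For $1\leq k\leq h$ let $g_k=d_k/k$ and $r_k=1/(kd_k^3)$, and let $g_{h+1}=0$. The sequence $g_k$ is decreasing. Since $|d_k^4-d_{k+1}^4|\leq1$ and $d_k^4\leq k$, we have $g_k-g_{k+1}\leq Cr_k$.

We start by bounding the barrier. From the definition of $s_k$,
\[
 \Big|\log\frac{s_k}{m_k}\Big|\leq\frac1k+\frac32\Big|\frac{\log h}{h}-\frac{\log k}{k}\Big|.
\]
The last term is at most $C\log(k+1)/k$ for $k\leq h/2$, and at most $C(h-k)h^{-2}\log h$ for $k>h/2$. In both cases we get
\begin{equation}\label{E:sk}
 |\log(s_k/m_k)|\leq Cg_k .
\end{equation}
Hence $|B_k|\leq Cg_k+\zeta_k$, where $\zeta_k=(|\log(Y_k/m_k)|-g_k)_+$ and $\zeta_{h+1}=0$. For $k\leq h$ the variable $\zeta_k$ is independent of $A_{k+1}$, and Lemma \ref{L:tails} gives $\E[\zeta_k]\leq Ce^{-cd_k}/k\leq Cr_k$.

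On $A_K$ we have $\tau=K$ and $|W_\tau-X_K|\leq|B_K|$. Off $A_K$ we have $X_K=0$ and
\[
 B_{\tau+1}-1/\tau\leq W_{\tau+1}-1/\tau\leq W_\tau\leq B_\tau .
\]
As $1/\tau\leq g_\tau$, in either case
\[
 |W_\tau-X_K|+\frac1\tau\leq Cg_\tau+\zeta_\tau+\zeta_{\tau+1}\leq\sum_{k=K}^h\big(C(g_k-g_{k+1})+\zeta_k\big)\1_{\{\tau\leq k\}} .
\]
Taking expectations,
\begin{equation}\label{E:Dsum}
 \Delta_K\leq C\sum_{k=K}^hr_kp_{k+1}.
\end{equation}

Optional stopping gives $\E[W_\tau]=w$, so
\begin{equation}\label{E:mass}
 |\E[X_K]-w|\leq\Delta_K .
\end{equation}
Both $\1_{A_K}$ and $(W_K)_+$ are nondecreasing functions of the independent variables $\xi_j$ and $Y_j$. By the Harris inequality, $\E[X_K]\geq p_K\E[(W_K)_+]$. The centred variable $W_K-w$ has variance
\[
 \sigma^2=\sum_{j=K}^h\frac1{j^2}\geq\frac{h+1-K}{K(h+1)}\geq\frac{d_K^4}{2K^2}
\]
and fourth moment at most $9\sigma^4$. By H\"older's inequality, $\E[(W_K)_+]\geq\frac12\E|W_K-w|\geq c\sigma$. Thus $\E[X_K]\geq cb_K$, where $b_k=p_kd_k^2/k$.

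Now $r_hp_{h+1}=1/h$, and $r_kp_{k+1}\leq Cd_{k+1}^{-5}b_{k+1}$ for $k<h$. So (\ref{E:Dsum}) and (\ref{E:mass}) yield
\[
 b_K\leq C\Big(w+\frac1h\Big)+C\sum_{k=K+1}^hd_k^{-5}b_k\qquad\text{for all }1\leq K\leq h.
\]
Since $\sum_{k=1}^hd_k^{-5}\leq2\sum_{j\geq1}j^{-5/4}<\infty$, the discrete Gronwall inequality gives $b_K\leq C(w+1/h)$. This is (\ref{E:pK}).

If $hw\geq1$, it follows that $r_kp_{k+1}\leq C\min\{r_k,wd_k^{-5}\}$. The terms of (\ref{E:Dsum}) with $k\leq h/2$ therefore sum to at most $CwK^{-1/4}$. Putting $j=h+1-k$ and splitting at $j=(hw)^2$, we see that the other terms sum to at most
\[
 C\sum_{j\geq1}\min\big\{h^{-1}j^{-3/4},\,wj^{-5/4}\big\}\leq Cw(hw)^{-1/2}.\qedhere
\]
\end{proof}

Taking $K=1$ in (\ref{E:pK}), and using the monotonicity of $R_k$, we obtain
\begin{equation}\label{E:Rupper}
 R_k(s)\leq C\Big(\big(\log(m_k/s)\big)_++\frac1k\Big)\qquad\text{for all }k\geq1,\ s>0.
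\end{equation}

The second lemma says that a suitably weighted law of $X_K$ forgets the starting point. Define a finite measure on $(0,\infty)$ by
\[
 \nu(dy)=\frac1w\,\E\big[X_K\,;\,\sqrt K X_K\in dy\big],
\]
and let $\chi$ be the law of the length of a standard Gaussian vector in $\R^3$.

\begin{lem}\label{L:fourier}
Let $a>0$, $\lambda=a\sqrt K$ and $\rho_k=\prod_{j=k}^h(1+\lambda^2/j^2)^{-1/2}$. Then $\rho_K\geq e^{-a^2}$ and
\begin{equation}\label{E:sine}
 \big|\E[\sin(\lambda X_K)]-\rho_K\sin(\lambda w)\big|\leq(1+a^2)e^{a^2}\lambda\Delta_K .
\end{equation}
Moreover, if $K\to\infty$, $K/h\to0$, $\sqrt Kw\to0$ and $hw\to\infty$, then $\nu\to\chi$ weakly.
\end{lem}

\begin{proof}
We have $\E[e^{i\lambda(W_k-w)}]=\rho_ke^{i\theta_k}$, where $\theta_k=\sum_{j=k}^h(\arctan(\lambda/j)-\lambda/j)$. For $k\geq K$,
\[
 1\geq\rho_k\geq e^{-\lambda^2/k}\geq e^{-a^2},\qquad|\theta_k|\leq\frac{\lambda^3}{3}\sum_{j\geq k}\frac1{j^3}\leq\frac{a^2\lambda}{k}.
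\]
Since $W$ has independent increments, $e^{i\lambda W_k}/(\rho_ke^{i\theta_k})$ is a martingale. Stopping at $\tau$ and taking imaginary parts,
\[
 \sin(\lambda w)=\E\big[\rho_\tau^{-1}\sin(\lambda W_\tau-\theta_\tau)\big].
\]
Either $\tau=K$ or $X_K=0$, so $\rho_K^{-1}\sin(\lambda X_K)=\rho_\tau^{-1}\sin(\lambda X_K)$. This differs from the variable in the last expectation by at most $e^{a^2}\lambda(|W_\tau-X_K|+a^2/\tau)$, which proves (\ref{E:sine}).

In the stated limit we have $\rho_K\to e^{-a^2/2}$ and $\lambda w\to0$, and (\ref{E:Delta}) gives $\Delta_K/w\to0$. By (\ref{E:mass}) the total mass of $\nu$ tends to $1$, and by (\ref{E:sine}),
\[
 \int\frac{\sin(ay)}{ay}\,\nu(dy)=\frac{\E[\sin(\lambda X_K)]}{\lambda w}\to e^{-a^2/2}\qquad\text{for every }a>0.
\]
The left side is the Fourier transform, at any vector of length $a$, of the rotation-invariant measure on $\R^3$ with radial part $\nu$. The claim follows from L\'evy's continuity theorem.
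\end{proof}

\begin{proof}[Proof of Proposition \ref{P:barrier}]
Given $T_K,\ldots,T_h$, the variables $T_1,\ldots,T_{K-1}$ are uniform order statistics on $[0,T_K]$. So for $2\leq K\leq h$,
\begin{equation}\label{E:markov}
 R_h(t)=\E\big[R_{K-1}(s_Ke^{-W_K})\,;\,A_K\big]=\frac1{\sqrt K}\,\E\big[F_K(\sqrt KW_K+\eta)\,;\,A_K\big],
\end{equation}
where
\[
 F_K(y)=\sqrt K\,R_{K-1}\big(m_{K-1}e^{-y/\sqrt K}\big),\qquad\eta=\sqrt K\log(m_{K-1}/s_K).
\]
The function $F_K$ is nondecreasing and does not depend on $h$ or $t$. By (\ref{E:Rupper}) and (\ref{E:sk}),
\[
 0\leq F_K(y)\leq C(y_++K^{-1/2}),\qquad|\eta|\leq CK^{-1/4}.
\]

Call a sequence of pairs $(h,t)$ admissible if $w\to0$ and $hw\to\infty$. Take two admissible sequences, along each of which $R_h(t)/w$ has a limit in $[0,\infty]$. We show that these two limits are equal and finite. Choose a single sequence $K\to\infty$, growing so slowly that the conditions of Lemma \ref{L:fourier} hold for both. By Helly's theorem we may pass to a subsequence along which $F_K$ converges to a nondecreasing function $F$ at all continuity points of $F$. Clearly $0\leq F(y)\leq Cy_+$.

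Fix $\delta>0$ and consider either sequence. Eventually $K\leq h/2$ and $hw\geq1$, and then $p_K\leq Cw\sqrt K$ by (\ref{E:pK}). So in (\ref{E:markov}), the event $\{\sqrt KW_K\leq\delta\}$ contributes at most $C(\delta+o(1))$ to $R_h(t)/w$. Its complement contributes
\[
 \int_{(\delta,\infty)}\frac{F_K(y+\eta)}{y}\,\nu(dy).
\]
These integrands are uniformly bounded. By monotonicity, $F_K(y_K)\to F(y)$ whenever $y_K\to y$ and $F$ is continuous at $y$. Since $\nu\to\chi$ and $\chi$ has no atoms, the integral converges to $\int_\delta^\infty F(y)y^{-1}\chi(dy)$. Letting $\delta\to0$, we find that both limits equal $\int_0^\infty F(y)y^{-1}\chi(dy)<\infty$. Hence there is a finite constant $\ell_z$ such that $R_h(t)/w\to\ell_z$ along every admissible sequence.

It remains to check that $\ell_z>0$. Take $a=1$ in (\ref{E:sine}) and use (\ref{E:Delta}). If $K$ is a sufficiently large constant, then eventually along an admissible sequence,
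\[
 \P(X_K>0)\geq\E[\sin(\sqrt KX_K)]\geq e^{-1}\sin(\sqrt Kw)-C\sqrt K\Delta_K\geq w .
\]
On $\{X_K>0\}$ the event $A_K$ occurs and $s_Ke^{-W_K}\leq s_K\leq Cm_K$, by (\ref{E:sk}). So (\ref{E:markov}) gives $\ell_z\geq R_{K-1}(Cm_K)>0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate $1$ on $(0,\infty)$. Define
\begin{equation}\label{E:kappa}
 \kappa_z(\alpha)=\frac{z}{1-e\alpha}\,\E\Big[\prod_{k\geq1}\big(1-u_k(\alpha\Gamma_k)\big)\Big]\quad\text{for }0\leq\alpha<1/e,\qquad\kappa_z(1/e)=z\ell_z .
\end{equation}
Let $\omega_z=\kappa_z(1/e)/\sqrt{2\pi}$. The quantities in Theorem \ref{T:main} are $\kappa=\kappa_1$ and $\omega=\omega_1$. We first treat the Poisson walk, below the window and then inside it.

\begin{prop}\label{P:below}
The function $\kappa_z$ is continuous and positive on $[0,1/e]$, and $\kappa_z(0)=z$. If $t>0$, $y=e(m_h-t)\to\infty$ and $t/h\to\alpha$, then
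\[
 u_h(t)\sim\kappa_z(\alpha)\,\frac yh\,\frac{t^h}{h!}.
\]
\end{prop}

\begin{proof}
If $\alpha=1/e$, then $w\sim y/h\to0$ and $hw\to\infty$, so the asymptotic follows from Propositions \ref{P:rep} and \ref{P:barrier}.

For $\alpha<1/e$, let $G_h(\beta)=\prod_{k\leq h}(1-u_k(\beta\Gamma_k))$. We have $u_k(s)\leq s^k/k!$, and almost surely $\sum_k(\beta\Gamma_k)^k/k!<\infty$ for all $\beta<1/e$, since $\Gamma_k/k\to1$. So almost surely $G_h$ converges, uniformly on compact subsets of $[0,1/e)$, to a continuous positive function $G$ with $G(0)=1$. Representing $T_k$ as $t\Gamma_k/\Gamma_{h+1}$, we obtain by bounded convergence that
\[
 R_h(t)=\E[G_h(t/\Gamma_{h+1})]\to\E[G(\alpha)],
\]
and that this limit is continuous and positive on $[0,1/e)$. As $y/h\to1-e\alpha$, the asymptotic follows from Proposition \ref{P:rep}.

To see that $\kappa_z$ is continuous at $1/e$, let $\alpha_i\uparrow1/e$. Choose $h_i\geq i$ so large that, with $t_i=\alpha_ih_i$ and $y_i=e(m_{h_i}-t_i)$, we have $y_i\geq i$ and
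\[
 \big|zR_{h_i}(t_i)h_i/y_i-\kappa_z(\alpha_i)\big|\leq1/i .
\]
The case $\alpha=1/e$ applies to the sequence $(h_i,t_i)$, so $\kappa_z(\alpha_i)\to\kappa_z(1/e)$.
\end{proof}

The passage from the tail to the window is a standard one; compare \cite{A}.

\begin{prop}\label{P:window}
If $e(m_h-t)\to y\in\R$, then
\[
 u_h(t)\to\Phi_z(y):=1-\E\big[\exp(-\omega_zDe^{-y})\big].
\]
Moreover $\Phi_z(y)\sim\omega_zye^{-y}$ as $y\to\infty$.
\end{prop}

\begin{proof}
Let $\phi_h(y)=u_h(m_h-y/e)$. By (\ref{E:ode}) these functions are uniformly Lipschitz, so it suffices to prove that $\phi_h\to\Phi_z$ pointwise. By Lemma \ref{L:tails}, $\phi_h(y)\leq Ce^{-cy}$. Write $\phi^+=\limsup_h\phi_h$ and $\phi^-=\liminf_h\phi_h$.

If $y\to\infty$ and $h\geq y^3$, then Proposition \ref{P:below} and Stirling's formula give $\phi_h(y)\sim\omega_zye^{-y}$. Choosing such an $h=h(y)$ with $|\phi_h(y)-\phi^\pm(y)|\leq e^{-2y}$, we deduce that
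\begin{equation}\label{E:phitail}
 \phi^\pm(y)\sim\omega_zye^{-y}\qquad\text{as }y\to\infty .
\end{equation}

Now fix $y$ and $L$. By the branching property at generation $L$,
\[
 1-\phi_h(y)=\E\Big[\prod_{|v|=L}\Big(1-\phi_{h-L}\big(y+V(v)+\tfrac32\log(1-L/h)\big)\Big)\Big].
\]
The sum $\sum_{|v|=L}e^{-cV(v)}$ has finite mean, so the tails of these products are controlled uniformly in $h$. Letting $h\to\infty$ and applying Fatou's lemma, we get
\[
 \E\Big[\prod_{|v|=L}\big(1-\phi^+(y+V(v))\big)\Big]\leq1-\phi^+(y)\leq1-\phi^-(y)\leq\E\Big[\prod_{|v|=L}\big(1-\phi^-(y+V(v))\big)\Big].
\]
By (F2) and (\ref{E:phitail}), both products converge almost surely to $\exp(-\omega_zDe^{-y})$ as $L\to\infty$. Thus $\phi^+=\phi^-=\Phi_z$, and the last claim is (\ref{E:phitail}).
\end{proof}

We can now return to the tree. Suppose that $x\to\infty$ and $n/h\to\alpha$, so that $\alpha\in[0,1/e]$. Then
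\begin{equation}\label{E:treebelow}
 1-\E\big[(1-z)^N\big]=u_h^{(n)}(n)\sim\kappa_z(\alpha)\,\frac xh\,\frac{n^h}{h!}.
\end{equation}
Indeed, if $\alpha>0$ then $n\to\infty$, and we apply Propositions \ref{P:compare} and \ref{P:below}. If $\alpha=0$, then $x/h\to1$ and
\[
 \frac{zn^h}{h!}\sim u_h(n)\leq u_h^{(n)}(n)\leq z\E[N]=\frac{zn^h}{h!}.
\]
Taking $z=1$, and using subsequences and the continuity of $\kappa$, we obtain part (i).

If $x\to y\in\R$, then $n\to\infty$, and Propositions \ref{P:compare} and \ref{P:window} give
\begin{equation}\label{E:treewindow}
 \E\big[(1-z)^N\big]\to\E\big[\exp(-\omega_zDe^{-y})\big].
\end{equation}
The case $z=1$ is part (ii).

For part (iii), take $z=1$, suppose that $x\to-\infty$, and put $k=h-1$. By (\ref{E:rec}),
\[
 \P(N=0)=\Big(\frac\mu n\Big)^n,\qquad\text{where }\ \mu=\int_0^n\big(1-q_k^{(n)}(t)\big)\,dt .
\]
We compare $\mu$ with $\E[M_k]=\int_0^\infty(1-q_k(t))\,dt$. Since $n-m_k\geq|x|/e$, Lemma \ref{L:tails} gives $\int_n^\infty(1-q_k(t))\,dt\leq Ce^{-c|x|}$. For $t\leq n$, let
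\[
 Q=Q(t)=\int_0^tq_{k-1}(s)\,ds=\E[(t-M_{k-1})_+].
\]
Recall that $(1-y/m)^m\geq e^{-y}(1-y^2/m)$ for $m\geq1$ and $0\leq y\leq m$. Together with Proposition \ref{P:compare} and (\ref{E:rec}), this gives
\[
 0\leq q_k^{(n)}(t)-q_k(t)\leq e^{-Q}-\Big(1-\frac{Q}{n-1}\Big)_+^n\leq\frac{(Q+Q^2)e^{-Q}}{n-1}.
\]
By Lemma \ref{L:tails}, $Q(m_{k-1}-y)\leq Ce^{-cy}$ and $Q(m_{k-1}+y)\geq y-C$ for $y\geq0$. Hence $\int_0^n(Q+Q^2)e^{-Q}\,dt\leq C$, and
\[
 |\mu-\E[M_k]|\leq C\big(n^{-1}+e^{-c|x|}\big).
\]
Since $\E[M_k]\geq ch$ and $n/h\leq C(1+|x|)$, we conclude that
\[
 n\Big|\log\frac{\mu}{\E[M_k]}\Big|\leq\frac Ch+C(1+|x|)e^{-c|x|}\to0 .
\]
This is the asymptotic in (iii).

Finally, Proposition \ref{P:window} says that $e(M_k-m_k)$ converges in law to $\log(\xi/(\omega D))$, where $\xi$ is an exponential variable of mean $1$ independent of $D$. By Lemma \ref{L:tails} the limit is integrable and the means converge. As $\E[\log\xi]=-\gamma$ and $em_{h-1}=h-1+\frac32\log h+o(1)$, we obtain the stated expansion of $\E[M_{h-1}]$. This completes the proof of Theorem \ref{T:main}.

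\section{Extension to the number of paths: proof of Theorem \ref{T:count}}\label{S:count}
Suppose that $x\to\infty$ and $n/h\to\alpha$. Dividing (\ref{E:treebelow}) by its case $z=1$, we find that for every $z\in(0,1]$,
\[
 \E\big[(1-z)^N\,\big|\,N\geq1\big]\to1-\frac{\kappa_z(\alpha)}{\kappa_1(\alpha)}.
\]
By the continuity theorem for generating functions, the limit equals $\sum_{j\geq1}\pi_\alpha(j)(1-z)^j$ for some measure $\pi_\alpha$ of mass at most $1$. Part (i) follows once we show that this mass is $1$, that is, $\kappa_z(\alpha)\to0$ as $z\to0$. For $\alpha<1/e$ this is clear from (\ref{E:kappa}).

For $\alpha=1/e$, fix $j\geq1$ and take $z=q_j(1)>0$. Mark a particle of generation $h$ if, $j$ generations later, it has a descendant within distance $1$ of it. Given generation $h$, the marks are independent and each has probability $z$. So $u_h(t)$ is the probability that $[0,t]$ contains a marked particle, and therefore
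\[
 u_h(t)\leq q_{h+j}(t+1).
\]
Putting $t=m_h-y/e$ and letting $h\to\infty$ gives $\Phi_z(y)\leq\Phi_1(y+j-e)$. Letting $y\to\infty$ and using the last part of Proposition \ref{P:window}, we get $\omega_z\leq\omega e^{e-j}$. Since $j$ is arbitrary and $\omega_z$ is nondecreasing in $z$, it follows that $\omega_z\to0$ as $z\to0$. This proves (i).

For (ii), note that
\[
 \omega_z=\omega\Big(1-\sum_{j\geq1}\pi_{1/e}(j)(1-z)^j\Big).
\]
The right side of (\ref{E:treewindow}) is therefore the generating function, evaluated at $1-z$, of the compound Poisson mixture in the statement. This completes the proof of Theorem \ref{T:count}.

\end{document}
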